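# A short proof of the Hébert–Muthiah theorem on completed Iwahori–Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hébert and Muthiah proved that the Iwahori-biinvariant functions with Weyl almost finite support on a split Kac–Moody group over a local field form an algebra, that they have Bernstein expansions, and that the center is Looijenga's invariant ring. We give a short proof in the same generality. All three statements follow from one triangularity property, which rests on the convexity of $t\mapsto\max(0,-t)$.

## 1. Introduction

### 1.1. The theorem

Fix a Kac–Moody root datum. It consists of a lattice $Y$, finitely many linearly independent simple coroots $\alpha_i^\vee\in Y$, and linearly independent simple roots $\alpha_i\in\operatorname{Hom}(Y,\mathbb Z)$, such that $(\alpha_j(\alpha_i^\vee))$ is a generalized Cartan matrix. The matrix need not be symmetrizable.

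Let $W$ be the Weyl group, with simple reflections $s_i$ and length $\ell$. Let $Y^+$ be the set of $W$-conjugates of dominant elements of $Y$. Write $\mu\le\nu$ if $\nu-\mu\in\sum_i\mathbb Z_{\ge0}\alpha_i^\vee$. Intervals for this order are finite. Fix an additive map $\operatorname{ht}:Y\to\frac1d\mathbb Z$, for some integer $d\ge 1$, with $\operatorname{ht}(\alpha_i^\vee)=1$ for all $i$.

The Iwahori–Hecke algebra $\mathcal H$ of the corresponding split group over a non-Archimedean local field has a basis $T_x$, indexed by $x=\pi^\mu w\in Y^+\rtimes W$. The $T_x$ are the indicator functions of Iwahori double cosets, and the product is convolution. The structure constants are integer polynomials in the residue cardinality $q$ [BGR, Mu]. As in [HM], we may therefore work over any commutative ring $R$ with a unit $q$ and a chosen root $q^{1/d}$. This includes the case of complex-valued functions on the group. Let $\mathcal H_W$ be the span of the $T_w$, $w\in W$. Let $\Theta^\mu\in\mathcal H$, $\mu\in Y^+$, be the Bernstein elements, recalled in §2.

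A set $S\subset Y^+$ is *almost finite* if there is a finite $J\subset Y$ such that every element of $S$ is $\le$ some element of $J$. It is *Weyl almost finite* if $WS$ is almost finite. For a function $a:Y^+\rtimes W\to R$, put
$$\operatorname{supp}a=\{\mu\in Y^+ : a(\pi^\mu w)\ne0\text{ for some }w\in W\}.$$
Let $\widehat{\mathcal H}\supset\mathcal H$ be the module of functions $a$ such that

- $\operatorname{supp}a$ is Weyl almost finite, and
- for each $\mu$, only finitely many $w$ have $a(\pi^\mu w)\neq0$.

A family in $\widehat{\mathcal H}$ is *summable* if the union of its supports is Weyl almost finite and each $\mu$ lies in the support of only finitely many members. Its pointwise sum then lies in $\widehat{\mathcal H}$. For example, each $a\in\widehat{\mathcal H}$ is the sum of the summable family $(a(x)T_x)_x$.

**Theorem** (Hébert–Muthiah [HM]).

1. For $a,b\in\widehat{\mathcal H}$, the family $(a(x)b(y)T_xT_y)_{x,y}$ is summable. Its sum, the convolution $ab$, makes $\widehat{\mathcal H}$ an associative algebra containing $\mathcal H$.
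2. If $(h_\mu)_{\mu\in Y^+}$ is a family in $\mathcal H_W$ with Weyl almost finite support, then $(\Theta^\mu h_\mu)_\mu$ is summable. Every element of $\widehat{\mathcal H}$ equals $\sum_\mu\Theta^\mu h_\mu$ for exactly one such family.
3. The center of $\widehat{\mathcal H}$ is Looijenga's invariant ring $R[\![Y^+]\!]^W$. This is the ring of series $\sum_\mu c_\mu\Theta^\mu$ with $c_\mu\in R$, almost finite support, and $c_{w\mu}=c_\mu$ for all $w\in W$.

We use the convention of [BKP] and of the introduction of [HM]. The body of [HM], like [BGR], uses the opposite algebra, obtained by $g\mapsto g^{-1}$.

### 1.2. Previous work

The algebra $\mathcal H$ was constructed by Braverman, Kazhdan and Patnaik [BKP] in untwisted affine type, and by Bardy-Panse, Gaussent and Rousseau [BGR] in general. Abdellatif and Hébert [AH] constructed a different completion with a large center, defined through the Bernstein presentation rather than as a space of functions. Recently Davis, Losev and Morton-Ferguson [DLM] constructed, in symmetrizable type, a related but easier completion of an ideal of $\mathcal H$. The only proof of the theorem above that I know of is the original one.

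The main difficulty is to show that a given $\Theta^\kappa$ occurs in $T_{\pi^\mu}$ for only finitely many $\mu$ in each $W$-orbit, and likewise with the two bases exchanged. In [HM] the change of basis is shown to be triangular when elements are compared through their dominant conjugates. This does not suffice, because orbits can be infinite. Sections 3 and 5 of [HM] supply the finiteness through:

- several recursively defined families of support sets;
- a finite-index theorem for stabilizers along segments in the Tits cone;
- an analysis of depth modulo centralizers of simple reflections;
- an induction on depth, and a second induction for the inverse change of basis.

The construction of the product there uses further finiteness lemmas from [AH].

### 1.3. What is new

The theorem is due to [HM]; the contribution here is the proof. For $\mu\in Y^+$, let $\mu^+$ be its dominant conjugate and let $N(\mu)$ be the number of positive real roots that are negative on $\mu$. Put
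$$L(\mu)=2\operatorname{ht}(\mu^+)-N(\mu).$$
We show that both changes of basis are triangular with respect to $L$. The required finiteness follows at once, in an explicit form. If $\kappa\neq\mu$, and $\Theta^\kappa$ occurs in $T_{\pi^\mu}$ or $T_{\pi^\kappa}$ occurs in $\Theta^\mu$, then $\mu=w\mu^+$ for some $w$ with
$$\ell(w)<N(\kappa)+2\operatorname{ht}(\mu^+-\kappa^+).\tag{1}$$
This replaces all four steps listed above. The same triangularity statement, Proposition 3, also gives the product and the center. No result of [HM] or [AH] is used.

Several ideas are borrowed. The number $L(\mu)$ is the minimum on $\pi^\mu W$ of the length function of Muthiah and Orr [Mu, MO]. Lemma 1 is a coset version of their theorem that length is strictly compatible with the Bruhat order. Formula (3), and an injection of inversion sets like the one in Lemma 1(a), appear in [MO]. We prove what we need directly. In finite type, triangularity of this kind is classical in the theory of nonsymmetric Macdonald polynomials [Mac]. Summable families, and the use of a maximal exponent to find the center, are taken from [AH, HM].

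## 2. The facts we use

Let $\Phi^+$ be the set of positive real roots. A real root $\beta$ has a coroot $\beta^\vee$ and a reflection $s_\beta\mu=\mu-\beta(\mu)\beta^\vee$. The following facts are standard; see [Kac, Ch. 3] or [Kum, §§1.3–1.4].

**(R1)** Every real root and every real coroot is positive or negative. The reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$. If $\ell(vs_i)>\ell(v)$, then $v\alpha_i\in\Phi^+$.

**(R2)** $Y^+$ is the set of lattice points of a convex cone. For $\mu\in Y^+$, the set $\operatorname{Inv}(\mu)=\{\gamma\in\Phi^+:\gamma(\mu)<0\}$ is finite.

**(R3)** The orbit of $\mu\in Y^+$ has a unique dominant element $\mu^+$, and $w\mu\le\mu^+$ for all $w$. If $\alpha_i(\lambda)>0$ for all $i$, the stabilizer of $\lambda$ is trivial.

We also use the basic relations of the uncompleted algebra, which are the starting point of [HM] as well. They are proved in [BGR, Proposition 4.1, Corollary 4.3 and §5]; see also [BKP, Mu]. They are collected in our convention in [MP, §2]. Write $T_i=T_{s_i}$.

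**(H1)** $\mathcal H_W$ is the Hecke algebra of $W$. Thus $T_i^2=(q-1)T_i+q$, and $T_w=T_{i_1}\cdots T_{i_k}$ for each reduced expression $w=s_{i_1}\cdots s_{i_k}$.

**(H2)** The $\Theta^\mu$, $\mu\in Y^+$, form a basis of $\mathcal H$ as a right $\mathcal H_W$-module. They satisfy $\Theta^0=1$, $\Theta^\mu\Theta^\nu=\Theta^{\mu+\nu}$, and
$$T_i\Theta^\mu-\Theta^{s_i\mu}T_i=(q-1)\frac{\Theta^\mu-\Theta^{s_i\mu}}{1-\Theta^{-\alpha_i^\vee}},\tag{2}$$
where the fraction stands for a finite geometric sum.

**(H3)** For $x\in Y^+\rtimes W$ we have $T_{xs_i}\in\{T_xT_i,\;T_xT_i^{-1}\}$. For dominant $\lambda$ and $w\in W$,
$$T_{\pi^{w\lambda}}=q^{\operatorname{ht}\lambda}\,T_{w^{-1}}^{-1}\,\Theta^\lambda\,T_{w^{-1}}.$$

## 3. An order on $Y^+$

Recall that $N(\mu)=|\operatorname{Inv}(\mu)|$ and $L(\mu)=2\operatorname{ht}(\mu^+)-N(\mu)$. Define a strict partial order on $Y^+$ by
$$\kappa\prec\mu\iff\kappa^+\le\mu^+\ \text{ and }\ L(\kappa)<L(\mu).$$
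Write $\kappa\preceq\mu$ if $\kappa\prec\mu$ or $\kappa=\mu$.

**Lemma 1.** Let $\mu\in Y^+$, $\beta\in\Phi^+$ and $\mu'=s_\beta\mu$.

(a) If $\beta(\mu)>0$, then $\mu'\prec\mu$.

(b) If $\kappa\in\mu+\mathbb Z\beta^\vee$ lies strictly between $\mu$ and $\mu'$, then $\kappa\prec\mu$, whatever the sign of $\beta(\mu)$.

*Proof.* (a) We must show that $N(\mu')>N(\mu)$. Define an involution $\sigma$ of $\Phi^+$ by $\sigma\gamma=s_\beta\gamma$ if this root is positive, and $\sigma\gamma=\gamma$ otherwise. Let $\gamma\in\operatorname{Inv}(\mu)$. In the first case, $(\sigma\gamma)(\mu')=\gamma(\mu)<0$. In the second case $\gamma-\gamma(\beta^\vee)\beta$ is negative, so $\gamma(\beta^\vee)>0$ and
$$(\sigma\gamma)(\mu')=\gamma(\mu)-\beta(\mu)\gamma(\beta^\vee)<0.$$
Thus $\sigma$ maps $\operatorname{Inv}(\mu)$ injectively into $\operatorname{Inv}(\mu')$. The image misses $\beta=\sigma\beta\in\operatorname{Inv}(\mu')$.

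(b) By convexity, $\kappa\in Y^+$. Choose $w$ with $w\kappa=\kappa^+$. Then $w\mu-\kappa^+$ and $w\mu'-\kappa^+$ are integer multiples of the coroot $w\beta^\vee$, with opposite signs. So $\kappa^+\le w\mu$ or $\kappa^+\le w\mu'$, and in either case $\kappa^+\le\mu^+$.

Put $\varphi(t)=\max(0,-t)$. For every $\nu\in Y^+$,
$$\operatorname{ht}(\nu^+)=\operatorname{ht}(\nu)+\sum_{\gamma\in\Phi^+}\varphi(\gamma(\nu)).\tag{3}$$
Indeed, this is clear for dominant $\nu$. The right side is unchanged by $\nu\mapsto s_i\nu$, by (R1) and the identity $\varphi(-t)-\varphi(t)=t$.

Write $\kappa=(1-t)\mu+t\mu'$ with $0<t<1$, and put $\kappa'=s_\beta\kappa=t\mu+(1-t)\mu'$. Apply (3) to $\mu,\mu',\kappa,\kappa'$. Since $\mu+\mu'=\kappa+\kappa'$, we obtain
$$2\operatorname{ht}(\mu^+)-2\operatorname{ht}(\kappa^+)=\sum_{\gamma\in\Phi^+}e_\gamma,$$
where
$$e_\gamma=\varphi(\gamma(\mu))+\varphi(\gamma(\mu'))-\varphi(\gamma(\kappa))-\varphi(\gamma(\kappa')).$$
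Each $e_\gamma$ is an integer, and $e_\gamma\geq 0$ because $\varphi$ is convex. If $\gamma\in\operatorname{Inv}(\mu)\setminus\operatorname{Inv}(\kappa)$, then $\gamma(\mu)<0<\gamma(\mu')$. The convexity inequality is then strict, so $e_\gamma\ge1$. Finally, $e_\beta=|\beta(\mu)|-|\beta(\kappa)|\ge2$, since it is positive and even. Hence
$$\sum_\gamma e_\gamma>|\operatorname{Inv}(\mu)\setminus\operatorname{Inv}(\kappa)|\ge N(\mu)-N(\kappa).$$
This says that $L(\kappa)<L(\mu)$. ∎

For finite $J\subset Y$, put
$$P_J=\{\mu\in Y^+:\mu^+\le j\text{ for some }j\in J\}.$$
This set is $W$-stable, and $\kappa\preceq\mu\in P_J$ implies $\kappa\in P_J$. By (R3), the Weyl almost finite sets are exactly the subsets of the sets $P_J$. Note also that $P_J\cup P_K=P_{J\cup K}$.

**Lemma 2.** Let $J,K\subset Y$ be finite.

(a) For each $\kappa\in Y^+$, only finitely many $\mu\in P_J$ satisfy $\kappa\preceq\mu$.

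(b) We have $P_J+P_K\subset P_{J+K}$. For each $\nu$, only finitely many $\lambda\in P_J$ satisfy $\nu-\lambda\in P_K$.

*Proof.* (a) If $\alpha_i(\mu)<0$, then $N(s_i\mu)=N(\mu)-1$ by (R1). So, by induction on $N(\mu)$,
$$\mu=w\mu^+\quad\text{for some }w\text{ with }\ell(w)\le N(\mu).\tag{4}$$
The inequalities $\kappa^+\le\mu^+\le j$, with $j\in J$, leave finitely many choices for $\mu^+$. For each choice, $L(\kappa)\le L(\mu)$ bounds $N(\mu)$. By (4), this leaves finitely many $\mu$.

(b) For a suitable $w$ we have $(\lambda+\kappa)^+=w\lambda+w\kappa\le\lambda^++\kappa^+$, which gives the inclusion. If $\lambda\in P_J$ and $\nu-\lambda\in P_K$, then $\nu-k\le\lambda\le j$ for some $j\in J$ and $k\in K$. ∎

## 4. Triangularity

Put $U_i=qT_i^{-1}=T_i-(q-1)$ and $U_w=q^{\ell(w)}T_{w^{-1}}^{-1}$. Then $U_w=U_{i_1}\cdots U_{i_k}$ for each reduced expression $w=s_{i_1}\cdots s_{i_k}$. Since $U_w-T_w$ is a combination of $T_v$ with $\ell(v)<\ell(w)$, the $U_w$ form an $R$-basis of $\mathcal H_W$.

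**Proposition 3.** For all $w\in W$ and $\mu\in Y^+$,
$$U_w\Theta^\mu\in\Theta^{w\mu}\,\mathcal H_W^\times+\sum_{\kappa\prec w\mu}\Theta^\kappa\,\mathcal H_W.$$

*Proof.* We use induction on $\ell(w)$, for all $\mu$ at once. The case $w=1$ is trivial. Otherwise write $w=vs_i$ with $\ell(v)<\ell(w)$, and put $n=\alpha_i(\mu)$. Relation (2) reads
$$U_i\Theta^\mu=\begin{cases}\Theta^{s_i\mu}\,T_i+(q-1)\sum_{0<k<n}\Theta^{\mu-k\alpha_i^\vee}&\text{if }n>0,\\[4pt] \Theta^{s_i\mu}\,U_i-(q-1)\sum_{0\le k<-n}\Theta^{\mu+k\alpha_i^\vee}&\text{if }n\le0.\end{cases}$$
Multiply on the left by $U_v$ and apply the induction hypothesis to each term. Since $T_i$ and $U_i$ are units, the first term has the required form. It remains to check that $v\kappa\prec w\mu$ for each exponent $\kappa$ in the sums.

The root $\beta=v\alpha_i$ is positive, and $s_\beta(w\mu)=v\mu$. There are two cases.

- If $\kappa$ lies strictly between $s_i\mu$ and $\mu$, then $v\kappa\in w\mu+\mathbb Z\beta^\vee$ lies strictly between $w\mu$ and $s_\beta(w\mu)$. Lemma 1(b) applies.
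- Otherwise $\kappa=\mu$ and $n<0$. Then $v\kappa=s_\beta(w\mu)$ and $\beta(w\mu)=-n>0$. Lemma 1(a) applies. ∎

**Corollary 4.** The $T_{\pi^\mu}$ form a basis of the right $\mathcal H_W$-module $\mathcal H$, and $T_{\pi^\mu}\mathcal H_W=\bigoplus_wR\,T_{\pi^\mu w}$. In the finite expansions
$$T_{\pi^\mu}=\sum_\kappa\Theta^\kappa A_{\kappa\mu},\qquad\Theta^\mu=\sum_\kappa T_{\pi^\kappa}B_{\kappa\mu}\qquad(A_{\kappa\mu},B_{\kappa\mu}\in\mathcal H_W),$$
both $A_{\kappa\mu}$ and $B_{\kappa\mu}$ vanish unless $\kappa\preceq\mu$.

*Proof.* Write $\mu=w\mu^+$. By (H3), $T_{\pi^\mu}\in U_w\Theta^{\mu^+}\mathcal H_W^\times$. Proposition 3 gives the claim about $A$, and shows that $A_{\mu\mu}$ is a unit. In particular, $h\mapsto T_{\pi^\mu}h$ is injective on $\mathcal H_W$.

By (H3), the image of this map contains $T_{\pi^\mu v}$ for every $v\in W$. Conversely, the span of these elements is a right $\mathcal H_W$-module, because $T_xT_i$ equals $T_{xs_i}$ or $qT_{xs_i}+(q-1)T_x$. This proves the first sentence.

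Suppose that $B_{\kappa\mu}\ne0$ for some $\kappa\not\preceq\mu$, and choose such a $\kappa$ with $L(\kappa)$ maximal. Every $\kappa'\succ\kappa$ also satisfies $\kappa'\not\preceq\mu$, so $B_{\kappa'\mu}=0$. The coefficient of $\Theta^\kappa$ in $\Theta^\mu=\sum_{\kappa'}T_{\pi^{\kappa'}}B_{\kappa'\mu}$ is therefore $A_{\kappa\kappa}B_{\kappa\mu}\ne0$. This is impossible, since $\kappa\ne\mu$. ∎

Together with (4), this proves the bound (1).

## 5. Proof of the theorem

### Bernstein expansions: part 2

Let $\widehat{\mathcal H}_J$ be the set of elements of $\widehat{\mathcal H}$ with support in $P_J$. Then $\widehat{\mathcal H}$ is the directed union of the $\widehat{\mathcal H}_J$. By Corollary 4, each element of $\widehat{\mathcal H}_J$ is uniquely a series $\sum_{\mu\in P_J}T_{\pi^\mu}g_\mu$, and the coefficients $g_\mu\in\mathcal H_W$ are arbitrary.

Since $P_J$ is closed downward under $\preceq$, the matrices $A$ and $B$ restrict to mutually inverse $P_J\times P_J$ matrices. By Corollary 4 and Lemma 2(a), **each row of these restrictions has finitely many nonzero entries**. They therefore define mutually inverse bijections of the full product $\prod_{\mu\in P_J}\mathcal H_W$.

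For any $h=(h_\mu)$ in this product, the finiteness of the rows of $B$ shows that $(\Theta^\mu h_\mu)_\mu$ is summable, with sum $\sum_\kappa T_{\pi^\kappa}(Bh)_\kappa$. So $h\mapsto\sum_\mu\Theta^\mu h_\mu$ is a bijection onto $\widehat{\mathcal H}_J$. Any two Weyl almost finite sets lie in a common $P_J$, so part 2 follows.

From now on, $a_\mu\in\mathcal H_W$ denotes the coefficient in the expansion $a=\sum_\mu\Theta^\mu a_\mu$, with $a_\mu=0$ for $\mu\notin Y^+$. On $\widehat{\mathcal H}_J$, each coefficient in either expansion is a fixed finite linear combination of coefficients in the other. This gives:

**(S)** A family $(a^{(m)})$ in $\widehat{\mathcal H}_J$ is summable if and only if, for each $\mu$, only finitely many $a^{(m)}_\mu$ are nonzero. In that case $(\sum_ma^{(m)})_\mu=\sum_ma^{(m)}_\mu$.

### The product: part 1

We first note the following.

**(F)** Fix $h\in\mathcal H_W$ and $\kappa\in Y$. Only finitely many $\mu\in P_K$ have $(h\Theta^\mu)_\kappa\ne0$, and there are none unless $\kappa\in P_K$.

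Indeed, by linearity we may take $h=U_w$. Proposition 3 then gives $\kappa\preceq w\mu\in P_K$, and Lemma 2(a) applies.

For $a,b\in\mathcal H$, (H2) gives
$$(ab)_\nu=\sum_{\lambda,\mu}(a_\lambda\Theta^\mu)_{\nu-\lambda}\;b_\mu.\tag{5}$$
To extend this formula, let $(a^{(m)})$ and $(b^{(n)})$ be summable families in $\widehat{\mathcal H}_J$ and $\widehat{\mathcal H}_K$. Fix $\nu$, and consider the quadruples $(\lambda,m,\mu,n)$ for which
$$(a^{(m)}_\lambda\Theta^\mu)_{\nu-\lambda}\;b^{(n)}_\mu\ne0.$$
They satisfy $\lambda\in P_J$ and $\mu\in P_K$, so $\nu-\lambda\in P_K$ by (F). By Lemma 2(b), there are none unless $\nu\in P_{J+K}$, and there are finitely many choices of $\lambda$. Given $\lambda$, there are finitely many $m$ by (S). Given $\lambda$ and $m$, there are finitely many $\mu$ by (F). Given $\mu$, there are finitely many $n$ by (S). So there are only finitely many quadruples.

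Taking families with one member, we see that (5) defines a bilinear product $\widehat{\mathcal H}_J\times\widehat{\mathcal H}_K\to\widehat{\mathcal H}_{J+K}$. It does not depend on $J$ and $K$, and it extends the product of $\mathcal H$. For general families, (S) and a rearrangement of finite sums show that $(a^{(m)}b^{(n)})_{m,n}$ is summable and that
$$\Big(\sum_ma^{(m)}\Big)\Big(\sum_nb^{(n)}\Big)=\sum_{m,n}a^{(m)}b^{(n)}.\tag{6}$$

Apply this to $a=\sum_xa(x)T_x$ and $b=\sum_yb(y)T_y$. It shows that $(a(x)b(y)T_xT_y)_{x,y}$ is summable with sum $ab$, so our product is convolution. By (6) again, both $(ab)c$ and $a(bc)$ equal
$$\sum_{x,y,z}a(x)b(y)c(z)\,T_xT_yT_z,$$
and $1\in\mathcal H$ is an identity element. This proves part 1.

### The center: part 3

Call $\theta\in\widehat{\mathcal H}$ a *scalar series* if every $\theta_\mu$ lies in $R$. By (5), scalar series multiply as ordinary formal series. In particular they commute with each other.

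*Central elements are scalar series.* The simple roots are linearly independent, so we can choose $\lambda\in Y$ with $\alpha_i(\lambda)>0$ for all $i$. If $w\ne1$, then $w\lambda$ is not dominant, so $L(w\lambda)<L(\lambda)$. By Proposition 3, every exponent $\kappa$ occurring in $U_w\Theta^\lambda$ then satisfies $\kappa\le\kappa^+\le\lambda$ and $L(\kappa)<L(\lambda)$. Hence
$$w\ne1\ \text{ and }\ (U_w\Theta^\lambda)_\kappa\ne0\quad\Longrightarrow\quad\kappa<\lambda.\tag{7}$$

Let $z$ be central. Write $z=\theta+y$, where $\theta$ is a scalar series and each $y_\mu$ lies in the span of the $U_w$ with $w\ne1$. Then $y$ commutes with $\Theta^\lambda$. Suppose that $y\ne0$. By almost finiteness, there is a $\mu$ that is maximal for $\le$ subject to $y_\mu\ne0$. By (5),
$$y_\mu=(\Theta^\lambda y)_{\lambda+\mu}=(y\Theta^\lambda)_{\lambda+\mu}=\sum_\nu(y_\nu\Theta^\lambda)_{\lambda+\mu-\nu}.$$
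By (7), a nonzero term on the right requires $\nu>\mu$. The sum is therefore zero, a contradiction. So $z=\theta$.

*Central scalar series are invariant.* By (2) and (5),
$$(T_i\theta)_\nu\in\theta_{s_i\nu}T_i+R,\qquad(\theta T_i)_\nu=\theta_\nu T_i.$$
If $\theta$ is central, it follows that $\theta_{s_i\nu}=\theta_\nu$ for all $i$ and $\nu$. Thus $\theta\in R[\![Y^+]\!]^W$.

*Invariant series are central.* Let $\theta\in R[\![Y^+]\!]^W$. Its set of exponents is almost finite and $W$-stable, so $\theta\in\widehat{\mathcal H}$ by part 2. Fix $i$. Then $\theta$ is the sum of a summable family of $R$-multiples of elements $\Theta^\mu$ with $s_i\mu=\mu$, and of elements $\Theta^\mu+\Theta^{s_i\mu}$ with $\alpha_i(\mu)>0$. Each of these commutes with $T_i$ by (2), so $\theta$ commutes with $T_i$ by (6). Since $\theta$ also commutes with every $\Theta^\mu$, it commutes with $\mathcal H$. By (6), it commutes with all of $\widehat{\mathcal H}$.

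This proves part 3 and completes the proof of the theorem. ∎
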